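\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[nottoc]{tocbibind}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{introthm}{Theorem~\ref{main}}
\newtheorem*{introprp}{Proposition~\ref{lift}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NF}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Fil}{\mathrm{Fil}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\End}{End}
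\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\HN}{HN}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\rk}{rk}

\title{Hodge-Newton filtration in the ramified case \\ via a rank bound on the Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\paragraph{Abstract.}
Consider a $p$-divisible group over a complete discrete valuation ring of mixed characteristic with perfect residue field, acted on by the ring of integers of an arbitrary finite extension of $\Q_p$. Marrama proved that a break point of its Newton polygon which lies on its Hodge polygon gives rise to a sub-$p$-divisible group. We give a short proof of this theorem by lifting the slope filtration of the special fibre along square-zero thickenings. At each step, an elementary bound on the submodules of the Lie algebra shows that the lift exists.

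\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Fix a prime $p$, a finite extension $F$ of $\Q_p$ of degree $d$ and a complete discrete valuation ring $\OO_K$ of characteristic $0$ whose residue field $k$ is perfect of characteristic $p$. A $p$-divisible group $H$ over $\OO_K$ with an action $\iota\colon\OO_F\to\End(H)$ has three concave polygons attached to it: the \emph{Newton polygon} $\Newt(H,\iota)$, the \emph{Hodge polygon} $\Hdg(H,\iota)$ and the \emph{Harder-Narasimhan polygon} $\HN(H,\iota)$. One calls $(H,\iota)$ \emph{Hodge-Newton reducible at} $z$ if the first polygon breaks at $z$ and the second passes through $z$. Write $f_{\le z}$ and $f_{\ge z}$ for the two pieces into which a point $z$ cuts a polygon $f$, the second translated so as to start at the origin. The aim of this note is a new proof of the following theorem of Marrama \cite[Theorem~3.9]{Ma}.

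\begin{introthm}
Assume that $(H,\iota)$ is Hodge-Newton reducible at $z$. Then $z$ is a break point of $\HN(H,\iota)$, and $H$ has exactly one $\iota$-stable sub-$p$-divisible group $H_1$ satisfying:
\[
 P(H_1,\iota)=P(H,\iota)_{\le z}\qquad\text{for }P=\Newt,\ \Hdg,\ \HN.
\]
The quotient $H_2=H/H_1$ satisfies $P(H_2,\iota)=P(H,\iota)_{\ge z}$ for the same three polygons.
\end{introthm}

There is no restriction on $p$, nor on the ramification of $F$ or $K$.

\bigskip\noindent
The subject goes back to Katz \cite{Ka} (1979), who decomposed an $F$-crystal at a break point of its Newton polygon lying on its Hodge polygon. Kottwitz \cite{Ko} (2003) gave a group-theoretic version, and Bijakowski and Hernandez \cite{BH} (2017) treated crystals with a ramified action. These results concern the special fibre. Two methods have been used to obtain filtrations in mixed characteristic.

The first is deformation theory. For unramified $F$, Moonen \cite{Mo} (2004) lifted the slope filtration of a $\mu$-ordinary group to its deformations. Mantovan and Viehmann \cite{MV} (2010) extended his argument to the case where the two polygons agree on one side of $z$, and Hong \cite{Ho} (2019) obtained a lifting theorem for unramified data of Hodge type. These works use Faltings' explicit description of the universal deformation over a power series ring. For ramified $F$ the deformation spaces are in general singular (cf.\ \cite{PR}).

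The second method, due to Shen \cite{Sh} (2014) in the unramified case, rests on Fargues' Harder-Narasimhan theory of finite flat group schemes \cite{F1,F2}. Marrama \cite{Ma} (2020) carried it out for arbitrary $F$. His proof establishes the inequality $\HN(H[p],\iota)\le\Hdg(H,\iota)$ and then extracts $H_1$ from the Harder-Narasimhan filtrations of all the $H[p^i]$. It uses the convergence of their renormalised polygons to $\HN(H,\iota)$, as well as the classification of $p$-divisible groups up to isogeny that follows from the theorems of Colmez and Fontaine \cite{CF} and Kisin \cite{Ki}. Bijakowski and Marrama \cite{BM} (2023) later reproved and refined the inequality, referring to \cite{Ma} for the construction of sub-$p$-divisible groups. We know of no other proof of the theorem for ramified $F$.

\bigskip\noindent
We return to the plan of Moonen and of Mantovan and Viehmann, which is to lift a step $X\subseteq H_k$ of the slope filtration. However, we lift it directly inside the given group $H$, so that no universal deformation is needed. The statement we prove does not mention slopes.

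\begin{introprp}
Let $X$ be an $\iota$-stable sub-$p$-divisible group of $H_k$ such that the point $(\height X/d,\dim X/d)$ lies on $\Hdg(H,\iota)$. Then $X$ is the special fibre of a unique sub-$p$-divisible group of $H$, and this subgroup is $\iota$-stable.
\end{introprp}

Here is the reason. By Grothendieck-Messing theory, a lift of $X\to H_k$ extends one infinitesimal step further provided that its crystal maps onto a direct summand of rank $\dim X$ in the Lie algebra of $H$. Taking the $\OO_F$-action into account, this crystal is generated by $x=\height X/d$ elements. But the $\OO_F$-translates of any $x$ elements of $\Lie(H)$ span a free $\OO_K$-module of rank at most $d\cdot\Hdg(H,\iota)(x)=\dim X$. This rank is already attained over $k$, so the image is a direct summand of the required rank.

The construction of $H_1$ thus uses only Dieudonn\'e theory over $k$ and the Grothendieck-Messing theorem for square-zero ideals. It requires none of the ingredients of the second method, and not even the Hodge-Newton decomposition of $H_k$. Weakly admissible filtered isocrystals enter only because $\HN(H,\iota)$ is defined through them.

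The use of Grothendieck-Messing theory to decide whether a filtration lifts is standard (see e.g.\ \cite[\S 3]{Le}). That flatness imposes rank conditions on the Lie algebra is familiar from the local models of Pappas and Rapoport \cite{PR}, and over $k$ our bound amounts to an inequality of \cite{BH} (see Remark~\ref{credit}). What we add is the observation that this bound, applied modulo every power of the maximal ideal, forces the lifting criterion to hold.

\subsection*{Setup and notation}
\addcontentsline{toc}{subsection}{Setup and notation}

We keep the following notation:
\begin{itemize}
 \item $W(k)$ is the Witt ring of the perfect field $k$, with Frobenius $\sigma$, and $K_0=W(k)[1/p]$;
 \item $K|K_0$ is finite and totally ramified, $\m$ is the maximal ideal of $\OO_K$ and $\bar K$ is an algebraic closure of $K$;
 \item $\tau$ runs over the $d$ embeddings $F\to\bar K$ over $\Q_p$;
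 \item $R\otimes\OO_F$ means $R\otimes_{\Z_p}\OO_F$.
\end{itemize}

\paragraph{Polygons.}
We identify a tuple of rational numbers $a_1\ge\dots\ge a_n$ with the continuous function $f$ on $[0,n]$ that vanishes at $0$ and has slope $a_i$ on $[i-1,i]$. The symbol $a^{(r)}$ stands for $r$ copies of $a$. A \emph{break point} is an interior point of the graph at which the slope changes. If $z=(x,f(x))$ with $x$ an integer, then $f_{\le z}=(a_1,\dots,a_x)$ and $f_{\ge z}=(a_{x+1},\dots,a_n)$. All polygons are normalised as in \cite{Ma}.

\section{Filtered isocrystals}

\subsection{Isocrystals}

An \emph{isocrystal} over $k$ is a $K_0$-vector-space $N$ of finite dimension $\height N$ with a $\sigma$-linear automorphism $\varphi$. It is the direct sum of its isotypical components, and every morphism respects this \emph{slope decomposition} (cf.\ \cite{Ka}). The \emph{Newton polygon} $\Newt(N)$ lists the negatives of the slopes of $\varphi$, with multiplicity and in decreasing order. Its end point is $(\height N,-t_N(N))$, where $t_N(N)=v_p(\det\varphi)$.

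\subsection{Weakly admissible filtered isocrystals}

A \emph{filtered isocrystal} $\NF$ over $K$ is an isocrystal $N$ with a finite decreasing $\Z$-filtration of $N_K=N\otimes_{K_0}K$. Its invariants $\height$, $t_N$ and $\Newt$ are those of $N$, and $t_H(\NF)=\sum_i i\dim_K\mathrm{gr}^iN_K$. It is \emph{weakly admissible} if $t_H\le t_N$ on every sub-isocrystal with the induced filtration, with equality on $N$. The weakly admissible objects form an abelian category, in which exactness can be tested on the underlying isocrystals \cite[\S 4.2]{Fo2}.

\paragraph{The Harder-Narasimhan polygon.}
For a nonzero object $\NF$ of this category, put $\mu(\NF)=-t_N(\NF)/\height\NF$. This is the average of the slopes of $\Newt(\NF)$. The object is \emph{semi-stable} if no nonzero weakly admissible subobject has larger $\mu$. By the usual formalism, $\NF$ has a unique filtration whose graded pieces are semi-stable with strictly decreasing values $\mu_1>\dots>\mu_m$ of $\mu$ (cf.\ \cite[\S 5.2.3]{F2}). If $h_1,\dots,h_m$ are the heights of these pieces, one sets $\HN(\NF)=(\mu_1^{(h_1)},\dots,\mu_m^{(h_m)})$. This polygon has the same end point as $\Newt(\NF)$.

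\begin{lem}\label{concat}
Let $0\to\NF_1\to\NF\to\NF_2\to0$ be an exact sequence of nonzero weakly admissible filtered isocrystals, such that every slope of $\Newt(\NF_1)$ exceeds every slope of $\Newt(\NF_2)$. Let $w$ be the end point of $\Newt(\NF_1)$. Then, for $P=\Newt$ and $P=\HN$, the polygon $P(\NF)$ breaks at $w$, and:
\[
 P(\NF)_{\le w}=P(\NF_1),\qquad P(\NF)_{\ge w}=P(\NF_2).
\]
\end{lem}

\begin{proof}
For $\Newt$ this follows from the slope decomposition. The value of $\mu$ on a nonzero subquotient of $\NF_i$ is an average of slopes of $\Newt(\NF_i)$, so it is larger on any subquotient of $\NF_1$ than on any subquotient of $\NF_2$. Hence the Harder-Narasimhan filtration of $\NF_1$, continued by the preimage of that of $\NF_2$, has semi-stable graded pieces with strictly decreasing $\mu$. It is therefore the Harder-Narasimhan filtration of $\NF$.
\end{proof}

\section{\texorpdfstring{$p$}{p}-divisible groups}

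We begin with the classical facts that we take for granted. Let $R$ be a complete Noetherian local ring with residue field $k$. A \emph{sub-$p$-divisible group} of a $p$-divisible group $G$ over $R$ is given by a homomorphism $G_1\to G$ which is a closed embedding on the $p^i$-torsion for all $i$. The quotient $G/G_1$ is then $p$-divisible, and $0\to\Lie(G_1)\to\Lie(G)\to\Lie(G/G_1)\to0$ is exact. The Lie algebra $M(G)$ of the universal extension of $G$ sits in an exact sequence of finite free $R$-modules:
\begin{equation}\label{hodge}
 0\longrightarrow\omega_{G^\vee}\longrightarrow M(G)\longrightarrow\Lie(G)\longrightarrow0,
\end{equation}
which is functorial in $G$ and commutes with base change \cite[\S IV.1]{Me}. The ranks of $M(G)$ and $\Lie(G)$ are $\height G$ and $\dim G$.

\paragraph{The special fibre.}
Covariant Dieudonn\'e theory is an exact equivalence $X\mapsto(\D(X),\varphi)$ from $p$-divisible groups over $k$ to finite free $W(k)$-modules $D$ with an injective $\sigma$-linear endomorphism $\varphi$ such that $pD\subseteq\varphi D$ \cite[\S III]{Fo1}. Sub-$p$-divisible groups of $X$ correspond to the $W(k)$-direct-summands of $\D(X)$ stable under $\varphi$ and $p\varphi^{-1}$. We normalise the Frobenius twist so that $\D(X)/p\D(X)=M(X)$ functorially \cite[II.15.3]{MM}. The isocrystal of $X$ is $N(X)=(\D(X)[1/p],p^{-1}\varphi)$; its Newton polygon ends at $(\height X,\dim X)$.

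\paragraph{Infinitesimal deformations.}
Let $S'\to S$ be a surjection of Artinian local rings with residue field $k$, whose kernel has square zero. We give the kernel the trivial divided powers; these are nilpotent for every $p$. For a $p$-divisible group $G$ over $S$, let $M(G/S')$ be the value on $S'$ of its covariant crystal \cite[\S IV.2]{Me}. This is an additive functor of $G$ with values in finite free $S'$-modules. There are compatible functorial identifications $M(G/S')\otimes_{S'}S=M(G)$ and, for $G'$ over $S'$, $M(G'_S/S')=M(G')$.

\begin{thm}[Grothendieck-Messing, {\cite[V.1.6]{Me}}]\label{GM}
The functor $G'\mapsto(G'_S,\omega_{G'^{\vee}})$ is an equivalence from $p$-divisible groups over $S'$ to pairs $(G,E)$, where $G$ is a $p$-divisible group over $S$ and $E\subseteq M(G/S')$ is a direct summand lifting $\omega_{G^\vee}\subseteq M(G)$. A morphism $(G_1,E_1)\to(G_2,E_2)$ is a homomorphism $G_1\to G_2$ whose induced map sends $E_1$ into $E_2$.
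\end{thm}

The liftability assumption made in \cite{Me} always holds, by \cite[Th\'eor\`eme~4.4]{Il}. Moreover, $p$-divisible groups over $R$ are equivalent to compatible systems of $p$-divisible groups modulo the powers of the maximal ideal \cite[II.4.16]{Me}. Together with the theorem, this gives \emph{rigidity}: a homomorphism over $R$ which vanishes over $k$ is zero.

\paragraph{The filtered isocrystal.}
For $H$ over $\OO_K$ there is a functorial isomorphism $N(H_k)_K\cong M(H)\otimes_{\OO_K}K$. Setting $\Fil^{-1}=N(H_k)_K$, $\Fil^0=\omega_{H^\vee}\otimes_{\OO_K}K$ and $\Fil^1=0$ defines a weakly admissible filtered isocrystal $\NF(H)$ (cf.\ \cite{Fo2,Fo3}).

\subsection{\texorpdfstring{$p$}{p}-divisible groups with endomorphism structure}

\begin{dfn}
An \emph{endomorphism structure} for $\OO_F$, or \emph{$\OO_F$-action}, on a $p$-divisible group $H$ is a $\Z_p$-algebra homomorphism $\iota\colon\OO_F\to\End(H)$. We also write $\iota$ for the induced action on base changes, stable subgroups and their quotients.
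\end{dfn}

The next lemma is well known; we include its proof.

\begin{lem}\label{free}
Let $(X,\iota)$ be a $p$-divisible group with $\OO_F$-action over $k$. Then $d$ divides $\height X$, and $M(X)$ is free of rank $\height X/d$ over $k\otimes\OO_F$.
\end{lem}

\begin{proof}
The ring $W(k)\otimes\OO_F$ is obtained from a finite \'etale $W(k)$-algebra by adjoining a root of an Eisenstein polynomial, so it is a finite product of discrete valuation rings. The automorphism $\sigma\otimes1$ permutes the factors transitively, because its fixed ring $\OO_F$ has no nontrivial idempotents. The component of $\D(X)$ over each factor is torsion free, hence free. As $\varphi$ is injective and $(\sigma\otimes1)$-linear, all components have the same rank. Thus $\D(X)$ is free over $W(k)\otimes\OO_F$, and we reduce modulo $p$.
\end{proof}

\paragraph{The polygons.}
For an $\OO_K\otimes\OO_F$-module $L$, write $L\otimes_{\OO_K}\bar K=\bigoplus_\tau L_\tau$, where $\OO_F$ acts on $L_\tau$ through $\tau$. If $L$ is generated by $x$ elements, then their $\tau$-components span $L_\tau$ over $\bar K$, so that $\dim L_\tau\le x$.

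Let $(H,\iota)$ be a $p$-divisible group with $\OO_F$-action over $\OO_K$, of height $dn$, and put $r_\tau(H)=\dim_{\bar K}\Lie(H)_\tau$. By Lemma~\ref{free} and Nakayama's lemma, $M(H)$ and its quotient $\Lie(H)$ are generated by $n$ elements over $\OO_K\otimes\OO_F$. Hence:
\begin{equation}\label{sign}
 r_\tau(H)\le n,\qquad\sum_\tau r_\tau(H)=\dim H.
\end{equation}
The \emph{Hodge polygon} is the average of the types of the $\tau$-components of the filtration of $\NF(H)$, where a type lists the negatives of the jumps. As $\mathrm{gr}^{-1}=\Lie(H)\otimes_{\OO_K}K$, this reads:
\begin{equation}\label{hdg}
 \Hdg(H,\iota)=\frac1d\sum_\tau\bigl(1^{(r_\tau(H))},0^{(n-r_\tau(H))}\bigr)\colon\quad
 t\longmapsto\frac1d\sum_\tau\min\{t,r_\tau(H)\}.
\end{equation}
The \emph{Newton} and \emph{Harder-Narasimhan polygons} are obtained by rescaling:
\[
 \Newt(H,\iota)(t)=\frac1d\Newt(\NF(H))(dt),\qquad\HN(H,\iota)(t)=\frac1d\HN(\NF(H))(dt).
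\]

\subsection{The Hodge polygon as a rank bound}

\begin{lem}\label{bound}
Let $(H,\iota)$ be a $p$-divisible group with $\OO_F$-action over $\OO_K$, let $0\le x\le\height H/d$ be an integer and let $S$ be a quotient ring of $\OO_K$. If an $S\otimes\OO_F$-submodule of $\Lie(H_S)$ is generated by $x$ elements, then as an $S$-module it can be generated by $d\cdot\Hdg(H,\iota)(x)$ elements.
\end{lem}

\begin{proof}
Lift the $x$ generators to $\Lie(H)$ and let $L\subseteq\Lie(H)$ be the $\OO_K\otimes\OO_F$-submodule generated by the lifts. It surjects onto the given module, and it is free over the discrete valuation ring $\OO_K$. Each $L_\tau$ is spanned by $x$ vectors and is contained in $\Lie(H)_\tau$. Therefore:
\[
 \rk_{\OO_K}L=\sum_\tau\dim_{\bar K}L_\tau\le\sum_\tau\min\{x,r_\tau(H)\}=d\cdot\Hdg(H,\iota)(x).\qedhere
\]
\end{proof}

\begin{rmk}\label{credit}
In \cite{BH} and \cite{BM}, the polygon \eqref{hdg} is called the Pappas-Rapoport polygon. The case $S=k$ of the lemma reformulates the fact that it bounds the Hodge polygon of the special fibre defined there \cite[Th\'eor\`eme~1.3.1]{BH}.
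\end{rmk}

\section{Hodge-Newton filtration}

\subsection{Filtrations of \texorpdfstring{$p$}{p}-divisible groups via deformation theory}

\begin{prp}\label{lift}
Let $(H,\iota)$ be a $p$-divisible group with $\OO_F$-action over $\OO_K$. Let $X$ be an $\iota$-stable sub-$p$-divisible group of $H_k$ such that the point $(\height X/d,\dim X/d)$ lies on $\Hdg(H,\iota)$. Then $X$ is the special fibre of a unique sub-$p$-divisible group $H_1$ of $H$, and $H_1$ is $\iota$-stable.
\end{prp}

\begin{proof}
Put $x=\height X/d$, an integer by Lemma~\ref{free}, and $c=\dim X=d\cdot\Hdg(H,\iota)(x)$.

Let $S=\OO_K/\m^j$ and $S'=\OO_K/\m^{j+1}$, with $j\ge1$. Suppose given a $p$-divisible group $G$ with $\OO_F$-action over $S$ lifting $(X,\iota)$, and an equivariant homomorphism $u\colon G\to H_S$ lifting $X\to H_k$. We show that these data lift to $S'$. Consider the $S'\otimes\OO_F$-linear map:
\[
 \beta\colon M(G/S')\xrightarrow{\ u\ }M(H_S/S')=M(H_{S'})\longrightarrow\Lie(H_{S'}).
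\]
By functoriality of \eqref{hodge}, its reductions to $S$ and to $k$ factor as:
\begin{equation}\label{red}
\begin{aligned}
 \beta_S&\colon M(G)\twoheadrightarrow\Lie(G)\rightarrow\Lie(H_S),\\
 \beta_k&\colon M(X)\twoheadrightarrow\Lie(X)\hookrightarrow\Lie(H_k).
\end{aligned}
\end{equation}

We claim that $\Ima\beta$ is a free direct summand of rank $c$ of the $S'$-module $\Lie(H_{S'})$. Since $M(G/S')\otimes_{S'}k=M(X)$, Lemma~\ref{free} and Nakayama's lemma show that $M(G/S')$, and hence $\Ima\beta$, is generated by $x$ elements over $S'\otimes\OO_F$. By Lemma~\ref{bound}, $\Ima\beta$ is generated over $S'$ by $c$ elements $v_1,\dots,v_c$. By \eqref{red}, their images in $\Lie(H_k)$ span the $c$-dimensional space $\Lie(X)$, so these images are linearly independent. Thus $v_1,\dots,v_c$ are part of an $S'$-basis of $\Lie(H_{S'})$, which proves the claim.

It follows that $E=\Ker\beta$ is an $S'$-direct-summand of $M(G/S')$ of corank $c$, and that $E\otimes_{S'}S=\Ker\beta_S$. By \eqref{red}, $\Ker\beta_S$ contains $\omega_{G^\vee}$. Both are direct summands of $M(G)$ of corank $c$, so they are equal. By Theorem~\ref{GM}, the pair $(G,E)$ defines a lift $G'$ of $G$ to $S'$. The $\OO_F$-action lifts to $G'$, because $E$ is $\OO_F$-stable. The homomorphism $u$ lifts to $u'\colon G'\to H_{S'}$, because by definition $E$ is mapped into:
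\[
 \Ker\bigl(M(H_{S'})\to\Lie(H_{S'})\bigr)=\omega_{H_{S'}^\vee}.
\]
Finally, $u'$ is equivariant by rigidity.

\medskip\noindent
Starting from $X\to H_k$ and passing to the limit over $j$, we obtain a $p$-divisible group $H_1$ with $\OO_F$-action over $\OO_K$ and an equivariant homomorphism $H_1\to H$ lifting $X\to H_k$. Each $H_1[p^i]\to H[p^i]$ is a morphism of finite $\OO_K$-schemes which is a closed embedding over $k$, hence a closed embedding by Nakayama's lemma. So $H_1$ is an $\iota$-stable sub-$p$-divisible group of $H$.

If $H_1'\subseteq H$ also has special fibre $X$, then $H_1'\to H/H_1$ vanishes over $k$, hence vanishes by rigidity. Thus $H_1'\subseteq H_1$, and equality follows by symmetry.
\end{proof}

\subsection{Hodge-Newton reducible \texorpdfstring{$p$}{p}-divisible groups}

\begin{dfn}
A $p$-divisible group $(H,\iota)$ with $\OO_F$-action over $\OO_K$ is \emph{Hodge-Newton reducible at} $z$ if $\Newt(H,\iota)$ breaks at $z$ and $\Hdg(H,\iota)$ passes through $z$.
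\end{dfn}

\begin{thm}\label{main}
Let $(H,\iota)$ be a $p$-divisible group with $\OO_F$-action over $\OO_K$ which is Hodge-Newton reducible at $z$. Then $z$ is a break point of $\HN(H,\iota)$, and $H$ has exactly one $\iota$-stable sub-$p$-divisible group $H_1$ satisfying:
\[
 P(H_1,\iota)=P(H,\iota)_{\le z}\qquad\text{for }P=\Newt,\ \Hdg,\ \HN.
\]
The quotient $H_2=H/H_1$ satisfies $P(H_2,\iota)=P(H,\iota)_{\ge z}$ for the same three polygons.
\end{thm}

\begin{proof}
Write $z=(x,y)$, $\height H=dn$ and $N=N(H_k)$. Let $N_1\subseteq N$ be the sum of the isotypical components which make up $\Newt(N)$ before its break point $(dx,dy)$. Then $\D(H_k)\cap N_1$ is a $W(k)$-direct-summand of $\D(H_k)$, stable under $\varphi$, $p\varphi^{-1}$ and $\OO_F$. It defines an $\iota$-stable sub-$p$-divisible group $X\subseteq H_k$ with $N(X)=N_1$. In particular $(\height X/d,\dim X/d)=z$, which lies on $\Hdg(H,\iota)$. Let $H_1\subseteq H$ be the lift of $X$ given by Proposition~\ref{lift}, and let $H_2=H/H_1$.

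The sequence $0\to\NF(H_1)\to\NF(H)\to\NF(H_2)\to0$ is exact, as the underlying sequence of isocrystals is $0\to N_1\to N\to N/N_1\to0$. By the choice of $N_1$, Lemma~\ref{concat} applies. After rescaling, it gives all the assertions on $\Newt$ and $\HN$.

For the Hodge polygons, exactness of $\Lie$ gives $r_\tau(H)=r_\tau(H_1)+r_\tau(H_2)$. Together with \eqref{sign} for $H_1$, this yields $r_\tau(H_1)\le\min\{x,r_\tau(H)\}$. On the other hand:
\[
 \sum_\tau r_\tau(H_1)=\dim X=dy=\sum_\tau\min\{x,r_\tau(H)\}.
\]
So $r_\tau(H_1)=\min\{x,r_\tau(H)\}$ for every $\tau$. This says that the tuple $(1^{(r_\tau(H))},0^{(n-r_\tau(H))})$ has $r_\tau(H_1)$ ones among its first $x$ entries, and hence $r_\tau(H_2)$ ones among the others. Cutting it after the $x$-th entry thus gives the corresponding tuples for $H_1$ and $H_2$. Averaging over $\tau$ proves the assertions on $\Hdg$.

Lastly, let $H_1'\subseteq H$ be $\iota$-stable with $\Newt(H_1',\iota)=\Newt(H,\iota)_{\le z}$. The slope decomposition forces $N(H'_{1,k})=N_1$. Being a direct summand of $\D(H_k)$, the module $\D(H'_{1,k})$ then equals $\D(H_k)\cap N_1$. So $H'_{1,k}=X$, and $H_1'=H_1$ by Proposition~\ref{lift}.
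\end{proof}

\subsection{Other base rings}

We close with two comments on the role of $\OO_K$; neither is needed for the theorem.

\begin{rmk}
Proposition~\ref{lift} holds over any complete Noetherian local domain $R$ of characteristic $0$ with residue field $k$, if one defines $\Hdg(H,\iota)$ by \eqref{hdg} using an algebraic closure of the fraction field. Only the claim about $\Ima\beta$ needs a new argument. Lifting $x$ generators of $\Ima\beta$ gives an $R\otimes\OO_F$-linear map $\gamma\colon(R\otimes\OO_F)^x\to\Lie(H)$ with $\Ima\gamma_{S'}=\Ima\beta$. As $\gamma_k$ has rank $c$, in suitable $R$-bases $\gamma$ has the block form $\left(\begin{smallmatrix}1_c&0\\0&\delta\end{smallmatrix}\right)$. The count in Lemma~\ref{bound} shows that $\gamma$ has rank at most $c$ over the fraction field. Hence $\delta=0$, and the claim follows.
\end{rmk}

\begin{ex}
For ramified $F$, the subgroup $X$ need not lift to every deformation of $(H_k,\iota)$. Take $F=\Q_p(\pi)$ with $\pi^3=p$ and let $K$ contain the images of the three embeddings $\tau_1,\tau_2,\tau_3$. Let $G_i$ be the base change along $\tau_i$ of a Lubin-Tate group of $F$, and set $H=G_3^\vee\times G_1$. The numbers $r_{\tau_i}(H)$ are $2,1,0$, and $\Hdg(H,\iota)=\Newt(H,\iota)=(2/3,1/3)$. The subgroup attached to the break point is $X=(G_3^\vee)_k$.

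Let $a$ and $b$ generate $M(X)$ and $M(G_{1,k})$ over $k[\pi]/(\pi^3)$. For dimension reasons, $\omega_{H_k^\vee}$ has the basis $\pi^2a,\pi b,\pi^2b$. Over the dual numbers $k[\varepsilon]$, the elements:
\[
 \pi^2a+\varepsilon b,\qquad\pi b,\qquad\pi^2b
\]
span a $\pi$-stable direct summand $E\subseteq M(H_k)\otimes_kk[\varepsilon]$ lifting $\omega_{H_k^\vee}$. By Theorem~\ref{GM}, it defines a deformation of $(H_k,\iota)$. If $X$ lifted to this deformation, then $E$ would contain an element of $M(X)\otimes_kk[\varepsilon]$ lifting $\pi^2a$. But in every lift of $\pi^2a$ to $E$, the coefficient of $b$ is $\varepsilon$. So it is essential in Proposition~\ref{lift} that the groups $H_{S'}$ come from the group $H$ in characteristic $0$.
\end{ex}

\end{document}
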